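\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Cap}{\operatorname{cap}}

\title{Quasiconformal and Sobolev removability of flat sets in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact subset of a hyperplane in $\R^n$, $n\ge3$, is removable for quasiconformal embeddings if and only if it is removable for $W^{1,n}$. If it is not removable, its complement is quasiconformally equivalent to a bounded domain. This extends the Ahlfors--Beurling theorem on linear sets to every dimension and gives a capacity criterion for quasiconformal removability. The equivalence also holds for compact sets covered by countably many quasiplanes.
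\end{abstract}

\maketitle

\section{Introduction}

This paper compares two notions of removability for a compact set $E\subset\R^n$ of measure zero. We call $E$ \emph{$n$-removable} if $W^{1,n}(\R^n\setminus E)=W^{1,n}(\R^n)$. We call $E$ \emph{quasiconformally removable} if every quasiconformal embedding $\R^n\setminus E\to\R^n$ extends to a quasiconformal homeomorphism of $\R^n\cup\{\infty\}$. An embedding here is an injective map that is $K$-quasiconformal on each component, for some $K$. It is not assumed to extend continuously to $E$.

In the plane the two notions coincide, by the work of Ahlfors and Beurling \cite{AB}. For subsets of a line they proved more: removability is decided by the capacity of the gaps of the set, and it fails exactly when the complement can be mapped conformally onto a bounded domain.

In space, the $n$-removable sets are the null sets for extremal distances, or NED sets \cite{V1,VG}. They are quasiconformally removable, by theorems of Aseev and Sychev \cite{AS} and of Vodop'yanov and Gol'dshtein \cite{VG}. The converse implication is recorded as an open problem in \cite{Ik}; see also \cite{As,N1}. The planar proofs use conformal slit maps, which have no counterpart in space. Removability for homeomorphisms and for continuous Sobolev functions is a different question. For it we refer to Bishop's examples in $\R^3$ \cite{Bi} and to the recent paper \cite{N2}.

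The Sobolev side has been studied most closely for subsets of a hyperplane. Hedberg \cite{He} described removability through capacities, and Koskela \cite{Ko} gave porosity conditions for such sets. Aseev \cite{As} and Shlyk \cite{Sh} gave criteria for them to be NED. Bindini and Rajala \cite{BR} extended Koskela's planar results to product sets. The non-removability results in these works produce a function that jumps across the set, or a loss of modulus, but not a mapping. This leaves the following question.

\begin{problem}
Let $n\ge3$. For which compact sets $F\subset\R^{n-1}$ is $F\times\{0\}$ quasiconformally removable?
\end{problem}

We answer it completely. For a closed cube $Q\subset\R^{n-1}$, let $Q^*\subset\R^n$ be the open cube with the same center and twice the side length. Put
\[
\Cap(Q\setminus F,Q)=\sup_A\,\inf_w\int_{Q^*}|\nabla w|^n.
\]
Here $A\subset Q\setminus F$ is compact, and $w\in W_0^{1,n}(Q^*)$ is continuous near $A\times\{0\}$ and at least $1$ on that set. This quantity is invariant under translations and dilations.

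\begin{theorem}\label{thm:main}
Let $n\ge3$, let $F\subset\R^{n-1}$ be compact, and let $E=F\times\{0\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $E$ is $n$-removable.
\item[(ii)] $E$ is quasiconformally removable.
\item[(iii)] The image of every quasiconformal embedding of $\R^n\setminus E$ has full measure in $\R^n$.
\item[(iv)] There is no bounded quasiconformal embedding of $\R^n\setminus E$.
\item[(v)] $\inf_Q\Cap(Q\setminus F,Q)>0$, the infimum being over all cubes in $\R^{n-1}$.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (v) is a criterion of the kind found in \cite{He,Ko,As}. The new assertion is that (ii), (iii) and (iv) imply (i). It comes from the next theorem, which says that a slit whose gaps have small capacity can be opened with bounded distortion.

\begin{theorem}\label{thm:open}
For each $n\ge3$ there are $\varepsilon_0>0$ and $K\ge1$ with the following property. If $F\subset Q_0=[-1,1]^{n-1}$ is closed and $\Cap(Q_0\setminus F,Q_0)<\varepsilon_0$, then $\R^n\setminus(F\times\{0\})$ has a bounded $K$-quasiconformal embedding in $\R^n$.
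\end{theorem}

In \cite{BR} a non-extendable function is built from a Frostman measure. We also start from a measure, one whose Wolff potential \cite{HW} is large on the gaps. We then lift the upper half-space off the slit and join it to the gaps by a tree of thin tubes. That a single tube costs only bounded distortion is classical; see \cite{GV}. The difficulty is that infinitely many scales may contribute to the potential, so we cannot lose a constant factor at each branching. The cross-sections of the tubes must therefore be packed with summable waste.

Theorem \ref{thm:main} is deduced from Theorem \ref{thm:open} in Section \ref{sec:main}. Theorem \ref{thm:open} is proved in Section \ref{sec:open}, using two packing statements that are proved in Sections \ref{sec:collect} and \ref{sec:parcel}. In Section \ref{sec:quasi} we extend the equivalence of (i)--(iv) to sets covered by countably many quasiplanes, and give applications to product sets. Our method does not address arbitrary compact sets.

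\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The implication (i)$\Rightarrow$(ii) is the result of \cite{AS,VG} quoted above. Quasiconformal maps preserve sets of measure zero, so (ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(iv) is trivial. If (v) fails, Theorem \ref{thm:open} applies to a rescaled copy of $F\cap Q$ for some $Q$. Restricting the resulting map to $\R^n\setminus E$ shows that (iv) fails.

It remains to prove (v)$\Rightarrow$(i). Suppose that $E$ is not $n$-removable. Then $W^{1,n}(\R^n)$ is a proper closed subspace of $W^{1,n}(\R^n\setminus E)$, and so it misses some $u$ that is smooth on $\R^n\setminus E$. The traces of $u$ from the two half-spaces differ on a set of positive measure. The function
\[
g(x,t)=u(x,|t|)-u(x,-|t|)
\]
belongs to $W^{1,n}(\R^n)$, is continuous off $E$, and vanishes on $(\R^{n-1}\setminus F)\times\{0\}$.

Take a Lebesgue point of the trace of $g$ at which the trace has a value $a\ne0$. Let $Q$ be a cube centered there whose side tends to zero. Then $\int_{Q^*}|\nabla g|^n\to0$. By the trace and Poincar\'e inequalities, the mean of $|g-a|^n$ over $Q^*$ also tends to zero. Let $\chi\in C_c^\infty(Q^*)$ equal $1$ on $Q\times\{0\}$, with $|\nabla\chi|\le C/\operatorname{diam}Q$. Then $w=\chi(1-g/a)$ is admissible for every compact $A\subset Q\setminus F$, and $\int|\nabla w|^n\to0$. Hence (v) fails. \qed

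\section{Proof of Theorem \ref{thm:open}}\label{sec:open}

Write $m=n-1\ge2$. On $\R^m$ we use the maximum norm, and $Q(x,r)$ is the closed cube with center $x$ and side $2r$. The cube $\frac12Q$ is concentric with $Q$ and has half its side. Logarithmic measure is $ds/s$, and $j(\theta)=\log_2(1/\theta)$. Constants $C$, including those in exponents, depend only on $n$. The integer $j_0$ is chosen large in terms of these constants, and $\varepsilon_0$ is chosen last.

We begin with a standard duality argument.

\begin{lemma}\label{lem:measure}
For every non-empty compact $A\subset Q_0\setminus F$ there is a finitely supported measure $\mu$ on $Q_0$ with total mass $\|\mu\|<2^{-j_0}$ and
\begin{equation}\label{eq:wolff}
\int_0^1\mu(Q(x,s))^{1/m}\,\frac{ds}s\ge9\qquad\text{for all }x\in A.
\end{equation}
\end{lemma}

\begin{proof}
Take $w$ admissible for $A$ with $\int|\nabla w|^n<\varepsilon_0$. For a dyadic subcube $Q$ of $Q_0$ with side $\ell$, let $w_Q$ be the mean of $w$ over $Q\times[\ell/2,\ell]$. Fix a generation so fine that $w_L\ge1/2$ for every cube $L$ of that generation meeting $A$. Call these cubes leaves.

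Put $a_{Q_0}=|w_{Q_0}|$, and $a_Q=|w_Q-w_{Q^+}|$ when $Q$ has parent $Q^+$. Then $\sum_{Q\supset L}a_Q\ge1/2$ for each leaf, and $\sum a_Q^n\le C\varepsilon_0$ by the Poincar\'e inequality. Among measures on the centers of the leaves, let $\mu$ maximize
\[
20\|\mu\|-\frac mn\sum_Q\mu(Q)^{n/m},
\]
where $Q$ ranges over the dyadic cubes containing a leaf. Then $\sum_{Q\supset L}\mu(Q)^{1/m}\ge20$ for each leaf, with equality if $\mu(L)>0$. Thus $\sum\mu(Q)^{n/m}=20\|\mu\|$, and
\[
\tfrac12\|\mu\|\le\sum a_Q\,\mu(Q)\le(C\varepsilon_0)^{1/n}(20\|\mu\|)^{m/n}.
\]
So $\|\mu\|\le C\varepsilon_0<2^{-j_0}$. If $x\in Q$ and $Q$ has side $\ell$, then $Q\subset Q(x,s)$ for $s\in[\ell,2\ell]$. Omitting the two largest cubes, we get the lower bound $18\log2>9$ in \eqref{eq:wolff}.
\end{proof}

We describe the image of the upper half-space through its horizontal cross-sections, and refer to depth as time. A \emph{window} is an open cube in $\R^m$ or the complement of a closed cube. A \emph{descent} assigns to each time $z\ge0$ a finite family of disjoint windows. It also assigns to each window $W$ a homothety $\Psi(x)=\lambda x+y$ with $\lambda>0$, in such a way that the \emph{displays} $\Psi(W)$ are disjoint. These data evolve piecewise smoothly, according to two rules.
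\begin{enumerate}
\item[(D1)] Each face of a window moves into the window with speed $1/\lambda$, while $\Psi$ varies continuously.
\item[(D2)] At finitely many instants in each bounded time interval, a window may be replaced by finitely many disjoint subwindows, possibly none. They inherit its homothety.
\end{enumerate}
Write $\Psi_z$ and $\lambda_z$ for the data of the window containing $x$ at time $z$. The \emph{speed} of the descent is $\sup|\partial_z\Psi_z(x)|$. The \emph{lifetime} $D(x)$ is the first time at which $x$ lies in no window.

\begin{lemma}\label{lem:map}
Consider a descent of speed at most $3$ whose homotheties at time $0$ are the identity. Let $h>0$, and let $U$ be the union of the windows at time $h$. There is a $K(n)$-quasiconformal embedding $f$ of $\R^n\setminus((\R^m\setminus U)\times\{0\})$ with two properties.
\begin{enumerate}
\item[(a)] If $0<z<h$ and $y$ lies in no display at time $z$, then $f$ omits $(y,h-z)$.
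\item[(b)] If $x\in U$ and the homothety of its window is the identity at all times up to $h$, then $f(x,t)=(x,t)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $D$ by $\min\{D,h\}$. For $z<0$ put $\Psi_z=\operatorname{id}$ and $\lambda_z=1$. Define
\[
T(x,z)=\int_z^{D(x)}\frac{d\zeta}{\lambda_\zeta(x)}\quad\text{for }z<D(x),
\]
and $T=0$ otherwise. By (D1) and (D2), if $x$ lies in the window $W$ at time $z$, then $T(x,z)\le\operatorname{dist}(x,\R^m\setminus W)$. For two points $x,x'$ the integrands agree until the first time at which they do not share a window. From then on each integral is at most $|x-x'|$. Hence $T(\cdot,z)$ is $1$-Lipschitz.

On the open set $\Omega=\{(x,z):z<D(x)\}$ put
\[
\alpha(x,z)=(x,T(x,z)),\qquad\beta(x,z)=(\Psi_z(x),h-z).
\]
Both maps are injective and locally bi-Lipschitz, and $\alpha$ maps $\Omega$ onto the upper half-space. Almost everywhere,
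\[
D\alpha\,(\xi,\lambda\tau)=(\xi,\nabla_xT\cdot\xi-\tau),\qquad
D\beta\,(\xi,\lambda\tau)=\lambda\,(\xi+\tau\partial_z\Psi,-\tau).
\]
So $f=\beta\circ\alpha^{-1}$ is a $K(n)$-quasiconformal embedding of the upper half-space into itself. It extends injectively, and in a locally bi-Lipschitz way, to $U\times\{0\}$ by $f(x,0)=(\Psi_h(x),0)$. Extend it to the lower half-space by reflection. Properties (a) and (b) follow from the formulas.
\end{proof}

Descents will be assembled from smaller ones. A \emph{parcel} is a descent together with a cube, its \emph{box}, that contains all its displays at all times. The side and volume of a parcel are those of its box. It is a parcel \emph{for} $W$ if $W$ is its only window at time $0$ and the display of $W$ fills the box.

To \emph{carry} a parcel is to place its box by a continuous, piecewise smooth family of homotheties $H_z$. The ratio of $H_z$ is the \emph{scale} of the parcel. Its \emph{clock} $\tau(z)$ runs at the rate $1/\text{scale}$. At time $z$ we use the windows that the parcel has at time $\tau(z)$, with the homotheties $H_z\circ\Psi_{\tau(z)}$. This again satisfies (D1) and (D2). Its speed is at most the speed of the parcel plus the speed of the points of the box.

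In particular, a window with a cubical display can be \emph{continued} as any parcel for it, by placing the box on the display. Several running parcels, placed disjointly at scale $1$ in a larger cube, form a new parcel that we call a \emph{bag}. Throughout, disjointness of boxes refers to their interiors.

Next we choose the cubes that will serve as windows.

\begin{lemma}\label{lem:ports}
Let $\mu$ be as in Lemma \ref{lem:measure}. There is a finite family of cubes $P=Q(q_P,r_P)$, called \emph{ports}. One of them, the \emph{root}, contains the others and has $|q_P|=3$ and $r_P=10$. Every other port has a \emph{generation} $i=i(P)>j_0$, and the following hold.
\begin{enumerate}
\item[(a)] Two ports are disjoint, or one lies in the interior of the other and has larger generation. For a port other than the root, $\mu(\partial P)=0$ and
\[
2^{-i}\le\mu(P)\le\mu(Q(q_P,2r_P))<2^{1-i}.
\]
\item[(b)] If $P\subsetneq P'$, then $r_P\le4^{-i(P)}|q_P-q_{P'}|$.
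\item[(c)] Let $x\in P$. Let $r'$ be the radius of the child of $P$ containing $x$, or $0$ if there is none. For each integer $i$, the set of $s\in(r',\min\{1,|x-q_P|\})$ with $2^{-i}\le\mu(Q(x,s))<2^{1-i}$ has logarithmic measure at most $Ci^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K_i=4^{i^2}$ and $A_i=K_i/K_{i-1}$. We first choose the centers $q_P$ and auxiliary sizes $s_P$. The root has $s_P=1$ and generation $j_0$. Say that $Q(x,s)$ is \emph{$i$-close} to $P$ if $|x-q_P|\le K_is$ and $s\le K_is_P$.

We run stages $i=j_0+1,\dots,J$, where $2^{-J}$ is at most the smallest atom of $\mu$. During stage $i$, call $Q(x,s)$ \emph{bad} if $s\le1$, if its mass is at least $2^{-i}$, and if it is not $i$-close to any port chosen so far. As long as there are bad cubes, take one whose $s$ exceeds half the supremum. We claim that
\begin{equation}\label{eq:light}
\mu(Q(x,A_is))<2^{1-i}.
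\end{equation}
Indeed, $A_is\le1$, since otherwise $Q(x,s)$ is $i$-close to the root. If \eqref{eq:light} failed, then $Q(x,A_is)$ would be $(i-1)$-close to some port, and $Q(x,s)$ would be $i$-close to it.

By \eqref{eq:light}, any two cubes in $Q(x,A_is)$ of mass at least $2^{-i}$ meet. Hence all such cubes have a common point $q$, and $q\in Q(x,s)$. Add a port $P$ of generation $i$ with $q_P=q$ and $s_P=s$. Its radius will be chosen in $(2s,4s)$.

Every earlier port $P'$ satisfies
\begin{equation}\label{eq:far}
|x-q_{P'}|>A_is/2.
\end{equation}
This is clear for the root. If it failed for another port, badness would give $s_{P'}<s/K_i$. The cube that defined $P'$ would then lie in $Q(x,A_is)$, so $i(P')=i$ by \eqref{eq:light}. But then $s_{P'}\ge s/2$ by the order of selection, a contradiction. From \eqref{eq:far} we get $4s_P\le4^{-i}|q_P-q_{P'}|$.

Within one generation the cubes $Q(q_P,4s_P)$ are disjoint. Otherwise the defining cube of the later port would lie in the cube \eqref{eq:light} of the earlier one, and so would contain the earlier center, contrary to \eqref{eq:far}. Thus generation $i$ has at most $2^i$ ports, and each stage ends.

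Now choose the radii, from the last port to the first. For a fixed $P'$, the intervals
\begin{equation}\label{eq:shadow}
(|q_P-q_{P'}|-r_P,\ |q_P-q_{P'}|+r_P)
\end{equation}
belonging to the later ports $P$ have total logarithmic measure at most $3\sum_{i>j_0}2^i4^{-i}<1/100$. Choose $r_{P'}$ outside their closures and with $\mu(\partial P')=0$. This gives (a) and (b).

In (c) we may assume $j_0<i\le J$. The set in question is an interval with endpoints $s_1<s_2$. Let $K_i^2s_1<s<s_2/K_i^2$. The cube $Q(x,s)$ is $i$-close to a port $\widetilde P$ of generation at most $i$. Since $|x-q_{\widetilde P}|\le K_is<|x-q_P|$, (b) shows that $\widetilde P$ does not contain $P$. Since $r_{\widetilde P}\ge s/K_i>r'$, it follows that $x\notin\widetilde P$. Therefore
\[
s/K_i\le r_{\widetilde P}\le K_is,\qquad\widetilde P\subset Q(x,2K_is).
\]
The last cube has mass less than $2^{1-i}$, so $i(\widetilde P)=i$. Two values of $s$ with ratio greater than $K_i^2$ would give two disjoint ports of generation $i$ inside a cube of mass less than $2^{1-i}$. Hence $s_2\le K_i^6s_1$.
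\end{proof}

We identify a port with its interior when using it as a window. The intervals \eqref{eq:shadow} for the children $P$ of $P'$ are their \emph{shadows}. A radius $r\in(0,r_{P'}]$ is \emph{free} if it lies in no shadow. A \emph{regular window} is an open cube $W$ of positive mass, with center $q_{P'}$ and free radius, where $P'$ is not the root. For $x\in W$ put
\[
I_W(x)=\sum\int_{|x-q|}^r\mu(Q(q,s))^{1/m}\,\frac{ds}s.
\]
The sum is over $W$ itself and over the smaller ports in $W$ that contain $x$. In each term, $q$ and $r$ are the center and radius of the corresponding cube.

Every $x\in A$ lies in a child $P$ of the root with
\begin{equation}\label{eq:I}
I_P(x)\ge8.
\end{equation}
To see this, split $(0,1)$ into the intervals in Lemma \ref{lem:ports}(c) and the intervals $[|x-q_P|,r_P]$, for the ports $P$ containing $x$. For a port of generation $k$, the first interval contributes at most $C\sum_{i\ge k}i^22^{-i/m}$ to \eqref{eq:wolff}. On the second interval we have $Q(x,s)\subset Q(q_P,2s)$. Its contribution therefore exceeds the corresponding term of $I$ by at most $C2^{-k/m}$. The generations are distinct and at least $j_0$, so these errors sum to less than $1$.

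The main step is the following proposition. Put $e(\theta)=j(\theta)^{-1/2}$.

\begin{proposition}\label{prop:parcel}
Let $W$ be a regular window of mass $\theta$. There is a parcel for $W$ of volume $(1+e(\theta))\theta$ and speed at most $1+e(\theta)$, such that
\[
D(x)\ge\min\{1,I_W(x)/8\}-e(\theta)\qquad\text{for all }x\in W.
\]
\end{proposition}

A port may be released in a display far smaller than the box it needs. Its clock then runs very fast until it is given more room. The next lemma bounds the time lost in this way.

\begin{lemma}\label{lem:collect}
Let $\theta\le2^{-j_0}$, $j=j(\theta)$ and $0<\kappa\le v\le1$. Tile $\R^m$ by \emph{top cubes} of side $\ell_0$, and call the cubes obtained from them by repeated bisection \emph{dyadic}.

Suppose that a window, the \emph{source}, releases finitely many windows $W_c$ at times $z_c$ by rule \textup{(D2)}. Their displays are cubes $P_c$ of side less than $\ell_0$. Suppose that the faces of the display of the source recede with speed at least $\kappa$ until it has left all top cubes meeting some $P_c$. Continue $W_c$ as a parcel of side $s_c$, where $s_c^m\le2\theta_c$ and $\sum\theta_c\le\theta$.

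Choose a dyadic cube $Q_c\subset\frac12P_c$ whose side is at least one eighth of the side of $P_c$. Put $\Theta(Q)=\sum_{Q_c\subset Q}\theta_c$, and assume that
\begin{equation}\label{eq:count}
\#\{Q\supset Q_c\text{ dyadic}:\Theta(Q)\ge2^{-i}\}\le Ci^3\qquad\text{for all $c$ and all }i\ge j.
\end{equation}
Then the parcels can be carried with speed at most $v$, disjointly from each other and from the source, inside the top cubes meeting some $P_c$. Moreover, the following hold for each top cube $Q$, where $t(Q)$ is the time at which the source has left its interior.
\begin{enumerate}
\item[(a)] From time $t(Q)+12\ell_0/v$ on, the only parcels meeting the interior of $Q$ are those with $Q_c\subset Q$. They rest in $\frac12Q$ at scale at least $\ell_0j^{-C}\theta^{-1/m}$. At that time their clocks show at most $j^C\theta^{1/m}/\kappa$.
\item[(b)] They have been grouped into at most $j^C$ parcels, each an original parcel or a bag of side at most $j^{-4}\theta^{1/m}$. The grouping increases the total volume by at most $j^{-3}\Theta(Q)+\theta^{3/2}$. No parcel with $s_c\ge j^{-5}\theta^{1/m}$ is put in a bag.
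\end{enumerate}
\end{lemma}

We postpone the proofs of these two statements and finish the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{thm:open}]
Fix a non-empty compact $A\subset Q_0\setminus F$, with its measure and ports. If $F=Q_0$, we may first remove a tiny open cube from $F$. Set $h=1/8$. By Lemma \ref{lem:ports}, the values of $|x|$ on the children of the root fill a set of length less than $1/100$. Choose $r\in[1/2,5/8]$ outside this set.

The source is the window $\{|x|>r\}$, with the identity as its homothety at all times. The children of the root inside $Q(0,r)$ are released at time $0$. The radius $r$ grows at unit speed. Whenever it reaches a component of the exceptional set, it jumps over that component and the corresponding children are released. At time $h$ we still have $r<1$.

Continue each child $P$ as the parcel of Proposition \ref{prop:parcel}. Apply Lemma \ref{lem:collect} with $\theta_c=\mu(P)$, $\theta=2^{-j_0}$, $\kappa=v=1$, and a small fixed $\ell_0=\ell_0(n)\le h/24$. If $Q\supset Q_c$ has side $\ell$, then $\Theta(Q)\le\mu(Q(q_P,C\ell))$ and $r_P<C\ell<1$. So \eqref{eq:count} follows from Lemma \ref{lem:ports}(c). We obtain a descent of speed at most $3$.

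For large $j_0$, Lemma \ref{lem:collect}(a) shows that each parcel comes to rest at scale at least $1$, with its clock showing at most $1/4$. At time $h$, therefore, every clock shows at most $3/8$. By \eqref{eq:I} and Proposition \ref{prop:parcel}, every point of $A$ lies in a window at time $h$. So does every point with $|x|\ge1$.

Let $Q$ be a top cube containing the origin. After time $h/2$ the set $Q\setminus\frac12Q$ has no display in its interior. Lemma \ref{lem:map} now gives a $K(n)$-quasiconformal embedding $f_A$ with the following properties. Its domain contains both open half-spaces and $(A\cup\{|x|\ge1\})\times\{0\}$. It is the identity where $|x|\ge1$, and it omits a ball $B$ that does not depend on $A$.

Compose $f_A$ with the inversion in $B$, and let $A$ exhaust $Q_0\setminus F$. The resulting maps are uniformly bounded and agree on a fixed open set. By the compactness theorem for quasiconformal maps \cite[Sections 19--21 and 37]{V2}, a subsequence converges locally uniformly on $\R^n\setminus(F\times\{0\})$ to a bounded $K(n)$-quasiconformal embedding.
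\end{proof}

\section{Proof of Lemma \ref{lem:collect}}\label{sec:collect}

We use a theorem of Meir and Moser \cite{MM}: cubes of side at most $x<a$ and of total volume at most $(a-x)^m$ can be packed in a cube of side $a$. Filling cubes one at a time gives the following consequence for $\epsilon\le1/2$.
\begin{equation}\label{eq:pack}
\parbox{0.82\textwidth}{Cubes of side at most $\epsilon a$ and total volume $V$ can be packed in cubes of side $a$ whose total volume is at most $(1+C\epsilon)V+a^m$.}
\end{equation}
The next lemma is where we need $m\ge2$.

\begin{lemma}\label{lem:move}
Suppose that $N$ boxes are placed disjointly in a cube $Q$ of side $\ell$ in two ways, with all scales at least $\sigma$. They can be carried from the first placement to the second in time $4\ell/v$, with speed at most $v$. During the motion they stay disjoint, stay in $Q$, and have scales at least $\sigma/(CN^2)$.
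\end{lemma}

\begin{proof}
Let $\eta=1/(CN^2)$. Shrink every box about its center $a_i$ to the scale $\eta\sigma$. Then move the centers linearly and simultaneously to independent uniform random points $w_i\in\frac12Q$.

Put $a=a_i-a_k$ and $w=w_i-w_k$. The boxes $i$ and $k$ stay disjoint unless $|(1-t)a+tw|<\eta|a|$ for some $t\in(0,1]$. In that case $(1-\eta)|a|\le2t\ell$, so $w$ is within $4\eta\ell$ of the line $\R a$. Since $m\ge2$, this has probability at most $C\eta$. The same applies to the second placement. Thus some choice of the $w_i$ works for all pairs and both placements. Follow the first motion by the reverse of the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:collect}]
On its release, shrink the box of $W_c$ linearly from $P_c$ onto $Q_c$, in time $(\text{side of }P_c)/v$. Each face then recedes with speed at least $v/4$.

Let $Q$ be a dyadic cube of side $\ell$ that properly contains some $Q_c$, and let $t(Q)$ be the time at which the source has left it. The assumption on the source gives
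\begin{equation}\label{eq:wait}
z_c\le t(Q)\le z_c+\ell/\kappa.
\end{equation}
Every $P_{c'}$ that meets the interior of $Q$ has been released by time $t(Q)$. If $Q_{c'}\subset Q$, its box has settled by time $t(Q)+8\ell/v$. Otherwise $Q_{c'}$ is disjoint from $Q$. Since $Q\not\subset P_{c'}$, the cube $Q$ reaches at most the distance $\ell$ past one face of $P_{c'}$, and the box has left $Q$ by time $t(Q)+4\ell/v$.

We rearrange the parcels in $Q$ during the interval $[t(Q)+8\ell/v,\ t(Q)+12\ell/v]$. By then the rearrangements in the children of $Q$ are over. Write
\[
\Theta=\Theta(Q),\qquad\epsilon=\epsilon(Q)=j(\Theta)^{-8},\qquad R(\Theta)=j(\Theta)^{16m+1}\Theta^{1/m}.
\]
The function $R$ is increasing in the range under consideration. We arrange, inductively, that afterwards $Q$ holds at most $3\epsilon^{-2m}$ parcels, of total volume at most $3\Theta$. They rest in $\frac12Q$ at the common scale $\ell/R(\Theta)$.

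First, if a rearranged child $Q'$ has $\Theta(Q')<\Theta^2$, regard $Q'$ and its contents as a single bag. Its side is $R(\Theta(Q'))\le\epsilon\Theta^{1/m}$. After this, $Q$ holds at most $j(\Theta)^C$ parcels, all at scale at least $\ell/(2R(\Theta))$. Second, use \eqref{eq:pack} to assign the parcels of side at most $\epsilon^2\Theta^{1/m}$ to bags of side $\epsilon\Theta^{1/m}$.

These two steps add at most $C\epsilon(Q)\Theta(Q)$ to the volume. By \eqref{eq:count}, the total volume added in $Q$ and its subcubes is at most
\[
C\sum_{Q_c\subset Q}\theta_c\sum_{Q''\supset Q_c}\epsilon(Q'')\le C\Theta\sum_{i\ge j}i^{-5}\le j^{-3}\Theta.
\]
So the volume is at most $3\Theta$. Every parcel now has side greater than $\epsilon^2\Theta^{1/m}$. Hence there are at most $3\epsilon^{-2m}$ of them, and the sum of their sides is at most $R(\Theta)/2$. They can therefore be lined up in $\frac12Q$ at scale $\ell/R(\Theta)$. Lemma \ref{lem:move} carries the parcels to these positions, and into their bags. This completes the induction.

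Consider the parcel of $W_c$, and the period from the end of its previous move to the end of the rearrangement in $Q$. By \eqref{eq:wait} this period lasts at most $C\ell/\kappa$. During it the scale is at least $\ell j(\Theta)^{-C}\Theta^{-1/m}$. The clock thus advances by at most $j(\Theta)^C\Theta^{1/m}/\kappa$. The initial shrinking obeys the same bound with $Q=Q_c$. Summing over $Q\supset Q_c$ by means of \eqref{eq:count} gives
\[
\frac C\kappa\sum_{i\ge j}i^C2^{-i/m}\le\frac{j^C\theta^{1/m}}\kappa.
\]
This proves (a). A top cube with $\Theta(Q)=0$ is empty by time $t(Q)+\ell_0/v$.

Finally, if a top cube has $0<\Theta(Q)<\theta^2$, regard it as one bag, of volume at most $R(\theta^2)^m\le\theta^{3/2}$. Every other top cube holds at most $3(2j)^{16m}$ parcels. All bags have side at most $j^{-8}\theta^{1/m}$. An original parcel is put in a bag only if $s_c\le j^{-16}\theta^{1/m}$ or $\theta_c<\theta^2$. This proves (b).
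\end{proof}

\section{Proof of Proposition \ref{prop:parcel}}\label{sec:parcel}

The measure $\mu$ takes finitely many values, so we may argue by induction on $\theta$. Write $j=j(\theta)$, $\rho=\theta^{1/m}$ and $v=j^{-2}$. Call a regular window in $W$ \emph{light} if its mass is at most $j^{-4m}\theta$, and \emph{heavy} otherwise. Light windows will be continued as the parcels given by the induction hypothesis. With $e=e(\theta)$ and $e'=e(j^{-4m}\theta)$, we have
\begin{equation}\label{eq:gain}
e-e'\ge j^{-3/2}.
\end{equation}

The \emph{level} of a heavy window is the number of steps from the port with the center of $W$ down to the port with its own center. By Lemma \ref{lem:ports}(a), levels are at most $d^*=\lceil4m\log_2j\rceil+2$. Each level has at most $j^{4m}$ centers. With a constant $C_1$ to be specified below, put
\[
M=j^{C_1+3},\qquad L_d=M^{d-d^*-1},\qquad\Delta=L_0/M.
\]
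Call a quantity \emph{moderate} if it is at most $\exp(C\log^2j)$. Thus $1/\Delta$ is moderate. Since $\rho=2^{-j/m}$, any moderate multiple of $\rho$ or of $\theta^{1/2}$ is less than $\Delta$.

\medskip\noindent\textbf{Capsules.}
For a heavy window $V$ of level $d$, with center $q$ and radius $r$, we construct a parcel called its \emph{capsule}. The box is $Q(0,b_0)$, where $b_0=\mu(V)^{1/m}/4\ge j^{-4}\rho/4$.

Let $r_1<r$ be the largest radius such that the free radii in $(r_1,r)$ have logarithmic measure $L_d/b_0$. This radius is free. Define a continuous function $b$ on $[r_1,r]$ by
\[
b(r)=b_0,\qquad\frac{d\log b}{d\log s}=\begin{cases}1&\text{on shadows},\\ \kappa&\text{on free radii}.\end{cases}
\]
Here $\kappa$ is chosen so that $b(r_1)=b_0/2$. The shadows have logarithmic measure less than $1/100$, so $\kappa$ is comparable to $b_0/L_d$. In particular,
\begin{equation}\label{eq:kappa}
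\kappa\le v,\qquad\rho/\kappa\le Cj^4L_d,\qquad\log(1/\kappa)\le Cj.
\end{equation}

The source is the open cube with center $q$ and radius $s$, with the homothety $x\mapsto b(s)(x-q)/s$. The radius starts at $r$. On free radii it decreases by $ds/dz=-s/b(s)$, as (D1) requires. On reaching a component of the union of the shadows, it jumps across and releases the corresponding ports. The ratio $b(s)/s$ is constant on such a component, so the jump is allowed by (D2). The speed of this window is at most $1$. Between jumps, the faces of its display recede with speed $\kappa$.

This motion, which we call the \emph{tube}, ends when $s=r_1$. Its duration is between $L_d/2$ and $L_d$. A point $x\in V$ stays in the tube for a time at least
\begin{equation}\label{eq:tube}
\frac18\int\mu(Q(q,s))^{1/m}\,\frac{ds}s,
\end{equation}
where the integral is over the free radii between $\max\{r_1,|x-q|\}$ and $r$.

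The window left at the end of the tube is the \emph{remainder}. Discard it if it has mass zero, or if $\lceil8/L_0\rceil$ capsules with the center $q$ have already been used. Otherwise continue it, with its box at rest on $Q(0,b_0/2)$. The remainder and the released ports are continued as capsules if they are heavy, and by the induction hypothesis if they are light. Starting from $W$, this involves only a moderate number of capsules, so they can be defined from the last to the first. The scale of a remainder is at least $1/8$.

We carry the released ports by Lemma \ref{lem:collect}, with their masses as the numbers $\theta_c$. The top cubes are the cubes of side $b_0/2$ that tile $Q(0,b_0)\setminus Q(0,b_0/2)$. We must check \eqref{eq:count}.

Each port is displayed by the restriction of the map
\[
\Phi(x)=b(|x-q|)\,\frac{x-q}{|x-q|}.
\]
Let $W_c$ have center $q_c$ and radius $r_c$, and let $Q\supset Q_c$ have side $\ell\le\kappa b_0$. If $Q_{c'}\subset Q$ and $x\in W_{c'}$, then $|\Phi(x)-\Phi(q_c)|\le C\ell$. Since $d\log b/d\log s\ge\kappa$, this gives
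\[
|x-q_c|\le s(\ell):=\frac{C\ell}{\kappa b_0}\,|q_c-q|.
\]
Thus $\Theta(Q)\le\mu(Q(q_c,s(\ell)))$. We have $s(\ell)>r_c$ for every $Q\supset Q_c$. By \eqref{eq:kappa}, we also have $\ell\le\kappa b_0$ and $s(\ell)<|q_c-q|$ for all but $Cj$ of these cubes. Lemma \ref{lem:ports}(c), applied with $x=q_c$, now gives \eqref{eq:count}.

Call the capsule \emph{finished} at time $6b_0/v<\Delta$ after the end of its tube. It then consists of at most $j^C$ parcels at rest, at scales at least $j^{-C}$. By Lemma \ref{lem:collect}(b), none of the capsules inside it has been put in a bag. All its other parcels, which we call light as well, have side at most $2j^{-4}\rho$.

Suppose that the clock of the capsule shows at most $3\Delta$ past the end of its tube. By Lemma \ref{lem:collect}(a) and \eqref{eq:kappa}, the clocks of the parcels that it has released then satisfy
\begin{equation}\label{eq:clocks}
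\tau\le j^{C_1}L_d=j^{-3}L_{d+1}\quad\text{for a port},\qquad\tau\le24\Delta\quad\text{for the remainder}.
\end{equation}
This defines $C_1$. It depends only on $n$, because the estimates above used about $L_d$ only that $L_d\le1$ and that $1/L_d$ is moderate.

\medskip\noindent\textbf{The parcel for $W$.}
Take a box of volume $(1+e)\theta$. At time $0$ it is filled by the capsule of $W$, which we call \emph{loose}. At each time $k\Delta<1$, $k\ge0$, we \emph{open} every loose capsule that is finished. This means that we forget its box, and that the parcels of which it consists become loose. We then use Lemma \ref{lem:move}, with speed $v$, to carry all loose parcels to a disjoint placement at scale $1$. They rest there until the next such time. At time $1$ we discard all windows.

We check that the required placement exists. Let $\theta_H$ be the total mass of the windows of the loose capsules. Let $\theta_L$ be the total mass of the light windows released by the capsules opened so far. These windows are disjoint, so $\theta_H+\theta_L\le\theta$. The ports released by capsules of a single level are disjoint too. By Lemma \ref{lem:collect}(b), the loose light parcels therefore have total volume at most
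\[
(1+e')\theta_L+(d^*+1)j^{-3}\theta+X\theta^{3/2}\le(1+e')\theta_L+j^{-2}\theta,
\]
where $X$ is moderate.

The loose capsules have sides at most $\theta_H^{1/m}/2$ and total volume $2^{-m}\theta_H$. By the Meir--Moser theorem they fit in a corner cube of volume $\theta_H$. Divide the box into equal cells of side comparable to $j^{-2}\rho$. The cells that miss the corner cube have total volume at least $(1+e)\theta-\theta_H-Cj^{-2}\theta$. By \eqref{eq:pack}, the light parcels need cells of total volume at most $(1+e')\theta_L+Cj^{-2}\theta$. So \eqref{eq:gain} shows that there is enough room.

The number of loose parcels is moderate. Hence each rearrangement takes time $Cj^2\rho<\Delta$, and during it the reciprocals of the scales are moderate. The number of rearrangements is moderate as well. It follows that the clocks of loose parcels run at rate $1$ outside the rearrangements, and gain at most $\Delta$ in all the rearrangements together. This remains true if we follow different loose parcels in succession.

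In particular, a capsule that is loose when it finishes is opened within $3\Delta$ of the end of its tube, as measured by its clock. By \eqref{eq:clocks} and induction, a capsule of level $d$ becomes loose with its clock showing at most $L_d/4$. This is before its tube ends. So \eqref{eq:clocks} applies at every opening.

\medskip\noindent\textbf{Speed.}
A point lies in a tube, of speed at most $1$, or in the parcel of a light window, of speed at most $1+e'$. That tube or parcel is nested in a chain of capsules. Each step from a capsule to a port adds at most $v$ to the speed, and a step to a remainder adds nothing. The rearrangement of the loose parcels adds at most $v$. The total is at most $1+e'+(d^*+2)v\le1+e$.

\medskip\noindent\textbf{Lifetime.}
Let $x\in W$ have $D(x)<1$. The point passes through the tubes of capsules $1,\dots,k$, and then possibly into the parcel of a light window $W'$. Let $t_l$ be the time that $x$ spends in the $l$-th tube, measured by the clock of that capsule. Let $\tau_l$ be the reading of that clock when the capsule becomes loose. Define $\tau'$ in the same way for $W'$, and let $D'$ be the lifetime in its parcel. If there is no $W'$, omit the corresponding terms below.

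The periods during which these parcels are loose are disjoint. Hence
\begin{equation}\label{eq:life}
D(x)\ge\sum_l(t_l-\tau_l)_++(D'(x)-\tau')_+-\Delta.
\end{equation}
Each tube that $x$ traverses completely contributes at least $L_0/4$. So $x$ enters a remainder at most $5/L_0$ times, and it is not affected by our limit on the number of capsules. It enters a port at most $d^*+1$ times. By \eqref{eq:clocks},
\[
\sum_l\tau_l+\tau'\le(d^*+1)j^{-3}+120\Delta/L_0\le j^{-2}.
\]

Write $I_W(x)=I'+I_{W'}(x)$, where $I'$ is the part of the sum that comes from the radii covered by the tubes. For each center, the shadows contribute at most $\rho$ to $I'$. Thus \eqref{eq:tube} gives $\sum t_l\ge I'/8-(d^*+1)\rho$. Combining \eqref{eq:life}, the induction hypothesis and \eqref{eq:gain}, we obtain
\[
D(x)\ge I'/8+\min\{1,I_{W'}(x)/8\}-e'-Cj^{-2}\ge\min\{1,I_W(x)/8\}-e.
\]
This proves Proposition \ref{prop:parcel}, and with it Theorems \ref{thm:open} and \ref{thm:main}. \qed

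\section{Quasiplanes and product sets}\label{sec:quasi}

A \emph{quasiplane} is the image of $\R^{n-1}\times\{0\}$ under a quasiconformal homeomorphism of $\R^n$. Quasiplanes have measure zero. Lipschitz graphs are examples, and a quasiplane may have Hausdorff dimension greater than $n-1$.

\begin{theorem}\label{thm:quasi}
Let $n\ge3$, and let $E\subset\R^n$ be a compact set covered by countably many quasiplanes. Then conditions \textup{(i)--(iv)} of Theorem \ref{thm:main} are equivalent for $E$.
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) hold as before. Suppose that (i) fails, and let $E_k$ be the intersection of $E$ with the $k$-th quasiplane.

Some $E_k$ is not $n$-removable. This is a case of the countable union property of NED sets \cite{N1}, and we include the short argument. Take $u\in W^{1,n}(\R^n\setminus E)\setminus W^{1,n}(\R^n)$. Let $B\subset E$ be the non-empty closed set of points near which $u$ is not a Sobolev function. By Baire's theorem there are $k$ and an open set $V$ with $\emptyset\ne B\cap V\subset E_k$. Let $\chi\in C_c^\infty(V)$ equal $1$ near a point of $B$. Then $\chi u$ belongs to $W^{1,n}(\R^n\setminus E_k)$ but not to $W^{1,n}(\R^n)$.

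Let $\phi$ be a quasiconformal homeomorphism of $\R^n$ that maps the $k$-th quasiplane onto $\R^{n-1}\times\{0\}$. Removability can be tested on bounded functions with bounded support, and composition with $\phi$ changes the $n$-energy by a bounded factor. So $\phi(E_k)$ is not $n$-removable. Theorem \ref{thm:main} gives a bounded quasiconformal embedding $f$ of its complement. The restriction of $f\circ\phi$ to $\R^n\setminus E$ shows that (iv) fails.
\end{proof}

We close with two consequences for products. The second is a quasiconformal counterpart, in space, of the summability conditions on gaps in \cite[Theorem 2.2]{Ko} and \cite{BR}.

\begin{corollary}
Let $n\ge3$, and let $F\subset\R^{n-1}$ and $Z\subset\R$ be non-empty compact sets.
\begin{enumerate}
\item[(a)] If $Z$ is countable, then $F\times Z$ is quasiconformally removable if and only if $F$ satisfies condition \textup{(v)} of Theorem \ref{thm:main}.
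\item[(b)] Suppose that $F=Q_0\setminus\bigcup_iB_i$ has positive $(n-1)$-measure, where the $B_i$ are open balls of radii $r_i<1/2$ with
\[
\sum_i\Bigl(\log\frac1{r_i}\Bigr)^{1-n}<\infty.
\]
Then $\R^n\setminus(F\times Z)$ has a bounded quasiconformal embedding, whatever $Z$ is.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{thm:main} and from the proof of Theorem \ref{thm:quasi}, applied to the sets $F\times\{z\}$, $z\in Z$.

For (b) it is enough to show that $F\times\{0\}$ is not $n$-removable. Let $w_i$ be the radial logarithmic cutoff in $\R^n$, concentric with $B_i\times\{0\}$, that equals $1$ up to radius $r_i$ and vanishes beyond radius $\sqrt{r_i}$. Its $n$-energy is $C(\log(1/r_i))^{1-n}$, and $\sum r_i^{(n-1)/2}<\infty$. For large $N$, the function $w=\sup_{i>N}w_i$ therefore lies in $W^{1,n}(\R^n)$, and its trace vanishes on a subset $F'\subset F$ of positive measure.

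Choose $\chi\in C_c^\infty(\R^n)$ that is non-zero on a part of $F'\times\{0\}$ of positive measure, and whose support meets the hyperplane only in $\operatorname{int}Q_0\setminus\bigcup_{i\le N}\overline{B_i}$. Put $u=\chi(1-w)$ on the upper half-space and $u=0$ on the lower one. The two traces of $u$ agree almost everywhere off $F$, but not almost everywhere on $F$. Hence $u$ belongs to $W^{1,n}(\R^n\setminus(F\times\{0\}))$ and not to $W^{1,n}(\R^n)$.
\end{proof}

\end{document}
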